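\documentclass[reprint,twocolumn,amssymb,aps,prl]{revtex4-1}
\usepackage{amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\vd}{\vec{\delta}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Entanglement of Thermal Molecules by an Axial Fly-By of Optical Tweezers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipolar spin exchange can entangle individually trapped molecules on demand, but the exchange rate depends on their thermal motion, above all along the weakly confining tweezer axis. Here we show theoretically that sliding one tweezer past the other along this axis removes almost all of this dependence. A straight pass four times as long as the lateral separation gives an iSWAP gate with a fixed quantization axis and no local pulses. For harmonic traps that are fast compared with the interaction, we prove that the motional infidelity is below $4\times10^{-5}$ at the thermal widths of $100\,\mu$K CaF molecules, with all three directions of motion included. Two passes keep it below $7\times10^{-5}$ in the presence of $50\,$nm of position noise along every axis. The gate is faster than any focal-plane geometric protocol that cancels the leading axial error. At large axial width the duration of a fly-by grows linearly with the width, which is optimal, whereas every geometric protocol with a fixed axial offset needs a time that grows at least as its cube.
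\end{abstract}
\maketitle

\section{Introduction}
Accurate two-particle entanglement is a prerequisite for quantum computation. Polar molecules offer a natural way to produce it, since their long-lived rotational states are coupled by the electric dipolar interaction~\cite{DeMille,Ni}. Holland, Lu, and Cheuk used this interaction to entangle CaF molecules in optical tweezers, and first reported a Bell state fidelity of $0.80(2)$ after correcting for preparation and measurement errors~\cite{Holland}. Entanglement of CaF was obtained independently in Ref.~\cite{Bao}. Fidelities have since reached $0.94$ for NaCs~\cite{Picard} and $0.976$ for both RbCs~\cite{Ruttley} and CaF~\cite{Yu}. Uncertainty in the relative position of the molecules remains a leading source of error.

One remedy is to use pulses that tolerate an uncertain coupling~\cite{Jones,Hughes,Bergonzoni,LuShi}. Bergonzoni \emph{et al.} found numerically an iSWAP gate with fidelity above $0.9996$ for $10\%$ coupling errors, and showed that such tolerance requires local control~\cite{Bergonzoni}. Lu and Shi obtained fidelities above $0.9999$ in simulations with a mean of two axial quanta, using site-selective pulses and a sequence about 34 times as long as a bare iSWAP~\cite{LuShi}.

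A second remedy is geometric. Magic angles remove the leading axial sensitivity~\cite{Ni,You}, and geometric echoes average over several positions~\cite{You}. Yu \emph{et al.} combined a fixed axial offset between the tweezers with a two-step lateral echo~\cite{Yu}. Their echo leaves axial position noise uncorrected, and their projection of $0.999$ assumes cooling below one axial quantum, among other improvements.

In this work, we sweep the axial offset during the gate. An axial displacement then changes when the molecules interact, but hardly changes how much. We bound the remaining error for molecules with more than 40 axial quanta, without truncating the dipolar interaction, and we prove speed limits that separate this gate from the earlier geometric protocols.

Several ingredients have precedents. Continuous changes of geometry were raised as a possibility in Ref.~\cite{You}, and three-dimensional tweezer motion was suggested in Ref.~\cite{Yu} as a way to correct axial drift. Moving probe spins that tolerate misplaced qubits were proposed for silicon~\cite{OGorman}. Our use of Laplace's equation to cancel several derivatives at once is borrowed from magnet shimming~\cite{Golay}. Rydberg gates between moving atoms are also called fly-by gates~\cite{Lib}, although there the motion serves transport.

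\section{Describing Spin Exchange Between Thermal Molecules}
We take the tweezer beams along $Z$ and the quantization axis along $X$. Lengths are in units of the lateral separation $R$ unless stated otherwise. For the $\Delta m_F=0$ transition of Ref.~\cite{Holland}, the interaction is
\begin{equation}
\hat H_{\rm SE}=J_0\,j\big(\vec R(t)+\vd\,\big)\hat S,\qquad
j(\vec r\,)=\frac{r^2-3r_X^2}{r^5},
\label{eq:H}
\end{equation}
where $\hat S=\hat S_1^x\hat S_2^x+\hat S_1^y\hat S_2^y$ and $J_0=d^2/(4\pi\varepsilon_0R^3)$, with $d$ the transition dipole moment. The vector $\vec R(t)$ joins the trap centers, and $\vd=(X,Y,Z)$ is the relative displacement of the molecules from them. A static side-by-side iSWAP takes $t_0=\pi\hbar/J_0$.

As in Refs.~\cite{Holland,You}, the traps are identical, harmonic, independent of the internal state, and fast compared with the interaction. In this limit, a pair in the relative motional state $|n\rangle$ undergoes the gate $e^{-i\varphi_n\hat S}$ with
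\begin{equation}
\varphi_n=\frac{J_0}{\hbar}\int_0^{t_g}dt\,\langle n|j\big(\vec R(t)+\vd\,\big)|n\rangle .
\label{eq:phi}
\end{equation}
We choose the gate time $t_g$ so that the mean of $\varphi_n$ has magnitude $\pi$, and write its standard deviation as $\pi\epsilon$. The average gate fidelity $\mathcal F_G$, and the fidelity $\mathcal F_B$ of the Bell state made with the pulse sequence of Ref.~\cite{Holland}, then satisfy
\begin{equation}
1-\mathcal F_G\le\frac{\pi^2}{10}\epsilon^2,\qquad
1-\mathcal F_B\le\frac{\pi^2}{16}\epsilon^2 .
\label{eq:fid}
\end{equation}
Ideal XY8 decoupling pulses commute with $\hat S$ and can be applied throughout. The Supplementary Material specifies the model and derives these relations and all results below.

\section{Removing Axial Motion with a Fly-By}
We move the traps at constant speed along $\vec R=(1,0,\zeta)$, from $\zeta=-L$ to $\zeta=L$. The exchange angle is proportional to the expectation value of the profile
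\begin{equation}
\Phi(\vd\,)=-\int_{-L}^{L}d\zeta\;j(1+X,Y,\zeta+Z).
\end{equation}
For an infinitely long pass,
\begin{equation}
\Phi_\infty=2\re\frac{1}{(1+w)^2},\qquad w=X+iY,
\label{eq:inf}
\end{equation}
and the axial coordinate has dropped out exactly.

A short pass retains most of this benefit. The profile is even in $Z$, and its curvature is set by the slope of $j$ at the two ends. This slope vanishes for $L=2$, which we use unless stated otherwise. On the axis we find
\begin{equation}
\frac{\Phi(0,0,Z)}{\Phi_0}=1-\frac{41}{3000}Z^4+O(Z^6),\quad
\Phi_0=\frac{24}{5^{3/2}} .
\label{eq:quartic}
\end{equation}
The mean coupling has magnitude $\Phi_0J_0/4=0.537J_0$. At the planar magic angle~\cite{You}, the coupling is $0.4J_0$ and the quartic coefficient is $15/8$. The fly-by is therefore faster, and its leading axial error is 137 times smaller in amplitude. Table~\ref{tab} shows that an advantage persists at large displacements, also over the geometry of Ref.~\cite{Yu}.

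\begin{table}[b]
\caption{\label{tab}Mean coupling $\bar J$ and relative change of the exchange angle with axial displacement, averaged over $\pm Z$. All rows have the same lateral separation $R$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Protocol & $|\bar J|/J_0$ & $Z=R/2$ & $Z=R$\\ \hline
Side by side~\cite{Holland} & 1 & $-28\%$ & $-65\%$\\
Planar magic angle~\cite{You} & 0.40 & $-7.0\%$ & $-38\%$\\
Fixed axial offset~\cite{Yu} & 0.40 & $+3.5\%$ & $-8.9\%$\\
Fly-by & 0.54 & $-0.094\%$ & $-2.0\%$
\end{tabular}
\end{ruledtabular}
\end{table}

The same pass also takes care of radial motion. Since $\nabla^2\Phi=0$ and the axial curvature vanishes, the quadratic part of $\Phi$ is proportional to $X^2-Y^2$. We make the tweezers slightly elliptical, with radial principal axes $x$ and $y$ at $45^\circ$ to the quantization axis. Then $X^2-Y^2=-2xy$ averages to zero in every motional eigenstate, as do all odd terms. The thermal infidelity is thus of eighth order in the widths.

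\section{Bounding the Gate and Bell State Errors}
Laser-cooled molecules spread too widely for a leading-order expansion to be reliable. The temperature of $100\,\mu$K and the full-depth trap parameters in Ref.~\cite{Holland} give relative rms widths of $0.144\,\mu$m radially and $0.60\,\mu$m axially. At $R=1.93\,\mu$m these are $0.075$ and $0.31$. We therefore bound all orders. For any thermal state whose widths satisfy
\begin{equation}
\sigma_x,\sigma_y\le0.08,\qquad \sigma_z^2\le0.1,
\label{eq:widths}
\end{equation}
a single pass has $\epsilon<6.3\times10^{-3}$, and hence
\begin{equation}
1-\mathcal F_G<4\times10^{-5},\qquad 1-\mathcal F_B<2.5\times10^{-5}.
\label{eq:main}
\end{equation}
The gate time is less than $1.9\,t_0$. For $J_0=h\times43\,$Hz it is $22\,$ms, during which one focus travels $7.7\,\mu$m. This is well within the range of three-dimensional acousto-optic tweezers~\cite{AODL}.

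\section{Canceling Static Position Errors}
The trap centers also drift between shots, by about $50\,$nm in Ref.~\cite{Yu}. A single pass is already insensitive to axial drift. To remove lateral drift at first order, we adapt the two-step echo of Ref.~\cite{Yu}: the molecule moves up on one side of its partner and down on the other, each time at twice the speed. The interaction is paused while the molecule changes sides, which can be done by a global transfer to a non-interacting hyperfine state~\cite{Picard}. Gate times below exclude these pauses.

Let the static offset be an isotropic Gaussian with rms value at most $0.026$ per axis, which covers $50\,$nm at $R=1.93\,\mu$m. Suppose that the total widths, offset included, satisfy Eq.~(\ref{eq:widths}), as they do for the parameters above. The two-pass gate then has
\begin{equation}
1-\mathcal F_G<7\times10^{-5}.
\label{eq:two}
\end{equation}

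Four passes also remove the need to align the trap axes. We place them at the lateral positions $(\pm c,\pm\sqrt{1-c^2})$, with
\begin{equation}
c^2=\frac{9+\sqrt{65}}{20},\qquad L^2=5c^2-1 .
\label{eq:four}
\end{equation}
All first, second, and third derivatives of the resulting profile vanish at $\vd=0$. The infidelity is then of eighth order in thermal and static displacements alike, and the mean coupling is still $0.439J_0$ in magnitude.

\section{Establishing Speed Limits for Geometric Protocols}
We next ask whether a more elaborate echo could do as well without an axial sweep. By a geometric protocol we mean any motion of the traps and of the quantization axis, with pauses allowed, that uses the same transition and keeps the lateral separation at least $R$.

First suppose that both traps stay in one focal plane. On the axis, write the even part of the time-averaged coupling as $J_0(P_0+P_2Z^2+P_4Z^4+\dots)$. Every such protocol with $P_2=0$ obeys
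\begin{equation}
|P_0|<0.41,\qquad |P_0|\le\frac15+\frac{32}{75}|P_4| .
\label{eq:plane}
\end{equation}
All three fly-by gates exceed the first limit. By the second, a focal-plane protocol that matches the quartic coefficient in Eq.~(\ref{eq:quartic}) is more than $2.6$ times slower than the single pass.

The gap becomes unbounded as the axial motion grows. Let $\sigma_z\to\infty$ at fixed radial widths $\sigma_x,\sigma_y\le0.08$, with mean axial occupation $\bar n\ge1$, and require $\epsilon\le0.004$. A fly-by with $L=6\sigma_z$ meets this requirement for large $\sigma_z$, and
\begin{align}
t_g&\le 6.1\,\sigma_z\,t_0 &&\text{for this fly-by},\label{eq:up}\\
t_g&\ge 0.09\,\sigma_z\,t_0 &&\text{for any geometric protocol},\label{eq:low}\\
t_g&\ge C\sigma_z^3\,t_0 &&\text{for a fixed axial offset}.\label{eq:cubic}
\end{align}
In the last line the axial offset may take the two values $\pm z_0$, and the constant $C>0$ does not depend on $z_0$ or on the protocol. This class contains the geometries and echoes of Refs.~\cite{Holland,You,Yu}. In terms of the axial temperature, they need a time of order at least $T^{3/2}$, while the fly-by attains the optimal order $T^{1/2}$.

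\section{Outlook}
We have shown that an axial fly-by reduces the motional error of the molecular iSWAP gate below $10^{-4}$, at widths reached without sideband cooling and at the position noise of present experiments. This is consistent with the no-go result for global control~\cite{Bergonzoni}. The fly-by cancels the dependence on position and remains sensitive to an overall error in $J_0$.

Our results are theoretical and bound only the motional error. Single-molecule decoherence, loss, and pulse errors must be added, and they would dominate at the coherence time of Ref.~\cite{Holland}. That experiment also lowered the trap depth during the gate, which widens the thermal distribution and would call for a proportionally larger $R$. We have not bounded the effects of anharmonicity, of light from the neighboring tweezer, or of finite trap frequencies. For the last of these, we note that $\omega_zt_g\approx6\times10^3$ and that a $2\%$ radial splitting gives $|\omega_x-\omega_y|t_g\approx500$. Low-order resonances between the trap frequencies should be avoided.

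Because one change of focus can move a whole set of tweezers, the gate can act on many well-separated pairs at once. Measuring the damping of spin-exchange oscillations against the pass length would provide a direct test.

\clearpage
\section*{Supplementary Material}

\subsection{Model and Fast-Trap Limit}
For identical harmonic traps the center of mass separates. In the frame moving with the traps, the relative motion has a constant Hamiltonian $\hat H_T$. We take its three frequencies to be rationally independent, so that its spectrum is nondegenerate. Uniform motion exerts no force, and we assume that starting, stopping, and repositioning preserve the motional populations.

The point-dipole form cannot hold at contact. For $r<0.1$ we let $j$ be any real function with $|j|\le2000$. Then $|j|\le2/r^3$ everywhere, and along any straight line
\begin{equation}
\int|j|\,d\zeta\le\int\min(2000,2|\zeta|^{-3})\,d\zeta=600 .
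\label{eq:600}
\end{equation}

Equation~(\ref{eq:phi}) follows from a standard averaging argument. Fix an eigenvalue of $\hat S$ and rescale time to $[0,1]$. The Hamiltonian becomes $\Lambda\hat H_T+\hat B(t)$, with $\hat B$ bounded and $\Lambda=t_g/\hbar$. The fast-trap limit is $\Lambda\to\infty$ at fixed $J_0t_g$. For a given $n$, define
\begin{align*}
\hat V(t)&=e^{i\Lambda\hat H_Tt}\big[\hat B(t)-\langle n|\hat B(t)|n\rangle\big]e^{-i\Lambda\hat H_Tt},\\
|u(t)\rangle&=\int_0^t\hat V(s)|n\rangle\,ds .
\end{align*}
The component of $|u\rangle$ along $|n\rangle$ is zero. Every other component tends to zero by the Riemann--Lebesgue lemma, and its square is bounded by $\int_0^1|\langle m|\hat B|n\rangle|^2ds$, which is summable over $m$. Hence $\|u(t)\|\to0$ boundedly. If $\hat W$ is the propagator generated by $\hat V$, integration by parts gives
\[
\hat W^\dagger(1)|n\rangle-|n\rangle=i\hat W^\dagger(1)|u(1)\rangle+\int_0^1\hat W^\dagger\hat V|u\rangle\,dt\to0 .
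\]
The state $|n\rangle$ therefore only acquires a phase, and the spins undergo the thermal mixture of the gates $e^{-i\varphi_n\hat S}$.

Below, we regard $n$ and $\vd$ as random variables with joint distribution $p_n|\psi_n(\vd\,)|^2$. Then $\varphi_n$ is a conditional expectation given $n$, and $\vd$ is Gaussian with independent components along the trap axes. Its widths include zero-point motion. We write $\|A\|=\av{A^2}^{1/2}$, and use the fact that a conditional expectation increases neither this norm nor the variance.

\subsection{Relating the Angle Spread to Fidelities}
The eigenvalues of $\hat S$ are $0,0,\pm1/2$. An angle error $\Delta$ gives the entanglement fidelity $\mathcal F_e=|\mathrm{Tr}\,e^{-i\Delta\hat S}|^2/16=\cos^4(\Delta/4)$. For two qubits $\mathcal F_G=(4\mathcal F_e+1)/5$~\cite{Nielsen}, so $1-\mathcal F_G\le\Delta^2/10$.

In the Bell sequence, the first $\pi/2$ pulse prepares equal weights of the eigenvalues $0$ and $1/2$. The infidelity is $\sin^2(\Delta/4)\le\Delta^2/16$. Averaging with $\av{\Delta^2}=\pi^2\epsilon^2$ gives Eq.~(\ref{eq:fid}).

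\subsection{Derivatives of the Dipolar Interaction}
For $r>0.1$ we have $j=-\partial_X^2(1/r)$, so $j$ satisfies Laplace's equation. Integrating $1/r$ along the line of the pass gives $-2\ln|1+w|$ up to a constant. Two $X$ derivatives then give Eq.~(\ref{eq:inf}).

The $m$th derivative of $1/r$ along one direction is $\pm m!/r^{m+1}$ times a Legendre polynomial, which is at most 1 in magnitude. By Banach's theorem, the norm of a symmetric multilinear form on a Euclidean space is attained with all arguments equal~\cite{Banach}. For any unit vectors $e_i$, it follows that
\begin{equation}
\left|\partial_{e_1}\cdots\partial_{e_m}r^{-1}\right|\le m!\,r^{-m-1}.
\label{eq:der}
\end{equation}

\subsection{Bounding the Axial Profile}
For $L=2$, direct integration gives
\begin{align}
f(Z)&\equiv\Phi(0,0,Z)=A(2+Z)+A(2-Z),\label{eq:f}\\
A(\zeta)&=\frac{\zeta(\zeta^2+2)}{(1+\zeta^2)^{3/2}},\nonumber
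\end{align}
and $f(0)=\Phi_0=2.1466\ldots$. Differentiating twice,
\begin{equation}
f''=3Z\,[h(2+Z)-h(2-Z)],\quad h=\frac{\zeta(\zeta+2)}{(1+\zeta^2)^{7/2}} .
\label{eq:fpp}
\end{equation}
We will use
\begin{align*}
h'&=\frac{2+2\zeta-12\zeta^2-5\zeta^3}{(1+\zeta^2)^{9/2}},\\
h''&=\frac{2-42\zeta-31\zeta^2+84\zeta^3+30\zeta^4}{(1+\zeta^2)^{11/2}} .
\end{align*}

We first show that the bracket in Eq.~(\ref{eq:fpp}) is at most $Z/2$ in magnitude for all $Z\ge0$. For $Z\le1/2$ this follows from the mean value theorem, because $-h'$ is positive and decreasing for $\zeta\ge3/2$, and $-h'(3/2)<0.2$.

For $1/2\le Z\le2$, both values of $h$ are nonnegative and $h(2+Z)\le h(2)<0.03$. With $\zeta=2-Z$ in $[0,3/2]$,
\[
\frac{h(\zeta)}{2-\zeta}\le\frac{\zeta+\zeta^2+\zeta^3/2+\zeta^4}{(1+\zeta^2)^{7/2}}<\frac12 .
\]
The last step uses the maxima $(k/7)^{k/2}(1-k/7)^{(7-k)/2}$ of $\zeta^k(1+\zeta^2)^{-7/2}$. For $k=1,\dots,4$ they are below $0.2381$, $0.1233$, $0.0917$, and $0.0917$. The same maxima give $|h|<0.6$ everywhere, which together with $0<h(2+Z)<0.03$ settles $Z\ge2$. For all $Z$ we thus have
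\begin{equation}
|f''|\le\tfrac32Z^2,\qquad |f-\Phi_0|\le\tfrac18Z^4 .
\label{eq:global}
\end{equation}

We next sharpen the second bound. The values $h'(2)=-82/5^{9/2}$ and $h'''(2)=-11802/5^{13/2}$ give
\[
f=\Phi_0-\frac{41}{5^{9/2}}Z^4-\frac{1967}{5^{15/2}}Z^6+\dots,
\]
which proves Eq.~(\ref{eq:quartic}). By Eq.~(\ref{eq:der}), the coefficient of $Z^m$ in $f$ is at most $2(m+1)/5^{m/2+1}$ in magnitude. For $Z^2\le5/2$, the even terms with $m\ge8$ therefore sum to at most $44Z^8/3125$. Hence
\begin{equation}
|f-\Phi_0|\le0.030Z^4+0.012Z^6+0.015Z^8 .
\label{eq:axial}
\end{equation}
For $Z^2>5/2$ the right side exceeds $Z^4/8$, so Eq.~(\ref{eq:axial}) holds for all $Z$.

\subsection{Bounding the Radial Dependence}
The profile $\Phi$ is even in $Y$ and in $Z$. Let $\Phi_e$ be its average over $X\to-X$, which is the profile of the two-pass gate. It can also replace $\Phi$ for a single pass without offset, because $|\psi_n|^2$ is even under $\vd\to-\vd$.

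We expand in $(X,Y)$ at fixed $Z$, for $\rho=|w|\le0.6$. By Eq.~(\ref{eq:der}), the term of degree $m$ in $j(1+X,Y,\zeta)$ is bounded by
\begin{equation}
(m+1)(m+2)\,\rho^m(1+\zeta^2)^{-(m+3)/2}.
\label{eq:term}
\end{equation}
Only even $m$ appear in $\Phi_e$. By Laplace's equation, the $m=2$ term has the form $-\rho^2f''(Z)/4+g(Z)\re w^2$.

Each term equals the corresponding term $2(m+1)\re w^m$ of $\Phi_\infty$, less the contribution of the omitted range $|\zeta-Z|>2$. For $|Z|\le1$, one half of this range has $|\zeta|\ge1$ and the other has $|\zeta|\ge2$. The substitution $s=\zeta/\sqrt{1+\zeta^2}$ shows that the integrals of $(1+\zeta^2)^{-5/2}$ and $(1+\zeta^2)^{-7/2}$ over it are then below $0.0882$ and $0.0281$. Over the whole line they equal $4/3$ and $16/15$. Writing $\tau(Z)$ for the second integral over the omitted range, we obtain
\begin{equation}
\begin{aligned}
|g|&\le7.06, & \tau&\le0.0281 &&\text{for }|Z|\le1,\\
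|g|&\le16, & \tau&\le16/15 &&\text{for all }Z.
\end{aligned}
\label{eq:gtau}
\end{equation}

We now define a main part $M$ and a remainder $D$ by
\begin{align}
\Phi_e&=\Phi_0+M+g(Z)\re w^2+D,\label{eq:split}\\
M&=f(Z)-\Phi_0+10\re w^4 .\nonumber
\end{align}
For $\rho\le0.6$, the sums over even $m$ satisfy
\begin{align*}
\sum_{m\ge6}2(m+1)\rho^m&\le26\rho^6,\\
\sum_{m\ge4}(m+1)(m+2)\rho^m&\le30\rho^4+122\rho^6 .
\end{align*}
In this region, Eqs.~(\ref{eq:global}) and (\ref{eq:term}) therefore give
\begin{equation}
|D|\le\tfrac38Z^2\rho^2+26\rho^6+\tau(Z)\,(30\rho^4+122\rho^6).
\label{eq:D}
\end{equation}
For $\rho>0.6$, Eq.~(\ref{eq:600}) and $|f|\le4$ give
\begin{equation}
|D|\le604+16\rho^2+10\rho^4 .
\label{eq:Dout}
\end{equation}

\subsection{Averaging Over Thermal Motion}
Under Eq.~(\ref{eq:widths}), the Gaussian moments obey $\av{Z^{2k}}\le(2k-1)!!\,(0.1)^k$ and $\av{\rho^{2k}}\le k!\,(0.0128)^k$. Thus
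\begin{align*}
\|Z^2\|&<0.1733, & \|\rho^2\|&<1.811\times10^{-2},\\
\|Z^4\|&<0.1025, & \|\rho^4\|&<8.03\times10^{-4},\\
\|Z^6\|&<0.1020, & \|\rho^6\|&<5.63\times10^{-5},
\end{align*}
and $\|Z^8\|<0.1424$. Equation~(\ref{eq:axial}) gives $\|f-\Phi_0\|<6.44\times10^{-3}$.

With $a=\sigma_x^2$ and $b=\sigma_y^2$,
\[
\|\re w^4\|^2=105(a^4+b^4)-180ab(a^2+b^2)+342a^2b^2 .
\]
This is convex in each variable, so it is at most $192\max(a,b)^4$. Hence $\|10\re w^4\|<5.68\times10^{-3}$. The two parts of $M$ are independent and their variances add:
\begin{equation}
\mathrm{std}(M)<8.6\times10^{-3},\qquad \|M\|<12.2\times10^{-3}.
\end{equation}

The probability of $|Z|>1$ is below $1.6\times10^{-3}$, so Eq.~(\ref{eq:gtau}) gives $\|\tau\|<0.0512$ and $\|g\|<7.1$. The three terms in Eq.~(\ref{eq:D}) then have norms below $1.18$, $1.47$, and $1.59$, in units of $10^{-3}$. The probability of $\rho^2>s$ is at most $e^{-s/0.0128}$. By Eq.~(\ref{eq:Dout}), the region $\rho>0.6$ adds less than $612\,e^{-14.06}<0.48\times10^{-3}$. Altogether, $\|D\|<4.8\times10^{-3}$.

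The term $g(Z)\re w^2=-2g(Z)xy$ has zero expectation value in every state $|n\rangle$. It follows that $\av{\Phi_e}>\Phi_0-0.017>2.129$, and
\[
\epsilon\le\frac{\mathrm{std}(M)+\|D\|}{\av{\Phi_e}}<6.3\times10^{-3}.
\]
With Eq.~(\ref{eq:fid}), this proves Eq.~(\ref{eq:main}). The gate time is $t_g=4t_0/\av{\Phi_e}<1.9\,t_0$.

\subsection{Including Static Offsets}
For the two-pass gate, let $\vd$ be the sum of the thermal displacement and an independent offset $\vec\xi$, with rms value $\sigma_\xi\le0.026$ per axis. The angle is now a conditional expectation given $n$ and $\vec\xi$. All the norm estimates above still hold.

The quadratic term now contributes $K=-2\bar g\,\xi_x\xi_y$, where $\bar g$ is the conditional expectation of $g(Z)$. This has mean zero and $\|K\|\le2\sigma_\xi^2\|g\|<9.6\times10^{-3}$. It is odd in $\xi_y$, while the conditional expectation of $M$ is even in $\xi_y$, so the two are uncorrelated. Therefore
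\[
\epsilon<\frac{\sqrt{8.6^2+9.6^2}+4.8}{2.129}\times10^{-3}<8.4\times10^{-3},
\]
which proves Eq.~(\ref{eq:two}).

\subsection{Constructing the Four-Pass Gate}
The profile averaged over the four passes is even in each of $X$, $Y$, and $Z$. Through third order, only the three pure second derivatives can be nonzero, and their sum vanishes.

Since $\partial_\zeta j=-3\zeta(r^2-5c^2)/r^7$ on each pass, the $Z$ derivative vanishes when $1+L^2=5c^2$. For the $X$ derivative we use
\[
\partial_X^2j=-3\left(35c^4r^{-9}-30c^2r^{-7}+3r^{-5}\right).
\]
With $\kappa=1/(1+L^2)$, the integrals of $r^{-5}$, $r^{-7}$, and $r^{-9}$ from $0$ to $L$ are $L\sqrt\kappa$ times
\[
\frac{2+\kappa}{3},\quad\frac{8+4\kappa+3\kappa^2}{15},\quad\frac{16+8\kappa+6\kappa^2+5\kappa^3}{35}.
\]
Inserting $\kappa=1/(5c^2)$, we find
\[
\int_{-L}^L\partial_X^2j\,d\zeta=-\frac{48}{25}L\sqrt\kappa\,(50c^4-45c^2+2).
\]
This vanishes for the value in Eq.~(\ref{eq:four}), and the $Y$ derivative then vanishes too. The mean of $j$ over a pass is $-(2c^2-4/5)/(\sqrt5\,c)=-0.439$. The profile is bounded, so its deviation from the central value is at most a constant times $|\vd|^4$ everywhere. Hence $\epsilon$ is of fourth order in the widths.

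\subsection{Speed Limit in the Focal Plane}
At a given time, let the lateral separation be $u^{-1/2}$, with $0<u\le1$. Let $n_\parallel$ and $n_z$ be the components of the quantization axis along the separation and along the beam. Set $\alpha=1-3n_\parallel^2$ and $\beta=1-3n_z^2$. The even part of the coupling is $u^{3/2}(\alpha+\beta uZ^2)(1+uZ^2)^{-5/2}$.

For any $\lambda$ and $\mu$, the combination $P_0+\lambda P_2+\mu P_4$ is the time average of an expression linear in $(\alpha,\beta)$. This pair lies in the triangle with vertices $(-2,1)$, $(1,1)$, and $(1,-2)$, where the expression equals
\begin{align*}
q_1&=u^{3/2}\left(-2+6\lambda u-\tfrac{45}{4}\mu u^2\right),\\
q_2&=u^{3/2}\left(1-\tfrac32\lambda u+\tfrac{15}{8}\mu u^2\right),\\
q_3&=u^{3/2}\left(1-\tfrac92\lambda u+\tfrac{75}{8}\mu u^2\right).
\end{align*}
Pauses contribute zero, so it suffices to bound the $q_i$ on $[0,1]$.

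For $(\lambda,\mu)=(2/5,0)$, all three are at most $2/5$. For $(5/16,0)$, the minimum of $q_1$ is $-0.4096$ at $u=16/25$, while $q_2\ge0$ and $q_3\ge-13/32$. With $P_2=0$, this gives $|P_0|<0.41$.

For $(16/15,32/75)$, we have $q_1\le2/15$ and $q_3\le q_2$, and $q_2$ increases to $1/5$ at $u=1$. For $(7/10,16/75)$, we have $q_2\ge0$. The interior minima of $q_1$ and $q_3$ are $-0.180$ at $u=0.442$ and $-0.184$ at $u=0.882$, and their values at $u=1$ are $-1/5$ and $-3/20$. Thus
\[
-\tfrac15-\tfrac{16}{75}P_4\le P_0\le\tfrac15-\tfrac{32}{75}P_4,
\]
which completes the proof of Eq.~(\ref{eq:plane}). If $|P_4/P_0|\le41/3000$, then $|P_0|<0.202$.

\subsection{Scaling with the Axial Width}
We begin with the fly-by. Put $Z=\sigma_z\nu$, where $\nu$ is a standard normal variable, and take $L=6\sigma_z$. As $\sigma_z\to\infty$, the profile tends to $\Phi_\infty$ for $|\nu|<6$ and to zero for $|\nu|>6$. By Eq.~(\ref{eq:600}), the convergence also holds in norm.

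The even part of $\Phi_\infty$ differs from $2+6\re w^2$ by a function of norm below $(5.68+1.47+0.48)\times10^{-3}$, by the estimates above. The region $|\nu|>6$ has probability below $2\times10^{-9}$ and adds less than $10^{-4}$. The term $\re w^2$ again drops out of every $\varphi_n$. For large $\sigma_z$ we obtain $\av{\Phi}>1.99$ and $\epsilon<0.004$. The relation $t_g=2Lt_0/\av\Phi$ gives Eq.~(\ref{eq:up}).

For a general protocol, let $G(\vd\,)$ be the time average of $j$, so that $t_g=t_0/|\av G|$. For $\rho\le0.6$ the lateral distance between the molecules is at least $0.4$, and $\int|j|\,dZ\le4/0.4^2=25$. Larger $\rho$ is covered by Eq.~(\ref{eq:600}) and raises the average by less than 1. The density of $Z$ is at most $1/(\sqrt{2\pi}\sigma_z)$. Hence $|\av G|\le26/(\sqrt{2\pi}\sigma_z)$, which proves Eq.~(\ref{eq:low}).

Finally, let the axial offset be $\pm z_0$, so that
\[
|G|\le2|Z+z_0|^{-3}+2|Z-z_0|^{-3}.
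\]
The idea is to reweight the thermal populations so that the axial density vanishes where the molecules pass each other. With $\nu_0=z_0/\sigma_z$, define
\[
Q(\nu)=\frac{(\nu^2-\nu_0^2)^4}{\av{(\nu^2-\nu_0^2)^4}}=\sum_{k=0}^4b_k\,\mathrm{He}_{2k}(\nu),
\]
where $\mathrm{He}_m$ are the Hermite polynomials and $b_0=1$. Then
\begin{equation}
|\av{QG}|\le\frac{4}{\sigma_z^3}\,
\frac{\av{|\nu+\nu_0|(\nu-\nu_0)^4}}{\av{(\nu^2-\nu_0^2)^4}}\le\frac{C'}{\sigma_z^3}.
\label{eq:QG}
\end{equation}
The constant $C'$ is finite because the ratio is continuous in $\nu_0$ and tends to zero as $|\nu_0|\to\infty$.

The thermal axial density $\gamma=\sum_np_n|\psi_n(Z)|^2$, with $p_n=\bar n^n/(\bar n+1)^{n+1}$, is a Gaussian whose variance is proportional to $2\bar n+1$. The heat equation gives $\mathrm{He}_{2k}(\nu)\,\gamma=(2\bar n+1)^k\partial_{\bar n}^k\gamma$. Therefore $\av{QG}=\av{\chi\bar G}$, where $\bar G$ is the expectation value of $G$ in a motional eigenstate and $\chi$ depends only on the axial quantum number:
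\[
\chi_n=\frac1{p_n}\sum_{k=0}^4b_k(2\bar n+1)^k\,\partial_{\bar n}^kp_n .
\]
Summing a geometric series, we have for small $s$ and $s'$
\[
\sum_n\frac{p_n(\bar n+s)\,p_n(\bar n+s')}{p_n(\bar n)}=\left[1-\frac{ss'}{\bar n(\bar n+1)}\right]^{-1}.
\]
The functions $\partial_{\bar n}^kp_n/p_n$ are thus orthogonal, with squared norms $k!^2/[\bar n(\bar n+1)]^k$. It follows that $\av\chi=1$ and, for $\bar n\ge1$,
\[
\mathrm{Var}\,\chi\le\sum_{k=1}^4b_k^2\,k!^2\left(\tfrac92\right)^k\le6\sum_{k=1}^4b_k^2\,(2k)!\le6\av{Q^2}.
\]

Gaussian hypercontractivity states that a polynomial $p$ of degree $m$ satisfies $\av{p^4}\le9^m\av{p^2}^2$~\cite{Nelson}. Taking $p=(\nu^2-\nu_0^2)^2$ gives $\av{Q^2}\le9^4$, so $\mathrm{std}(\chi)<200$. Since $\mathrm{std}(\bar G)=\epsilon|\av G|$, the Cauchy--Schwarz inequality yields
\[
|\av{QG}|\ge(1-200\epsilon)\,|\av G| .
\]
For $\epsilon\le0.004$, Eq.~(\ref{eq:QG}) gives $|\av G|\le5C'/\sigma_z^3$. This proves Eq.~(\ref{eq:cubic}) with $C=1/(5C')$.

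\subsection{Parameters and Table Entries}
Reference~\cite{Holland} gives a waist $w_0=730\,$nm, a wavelength of $781\,$nm, a full depth $V=k_B\times1.28\,$mK, and $T\approx100\,\mu$K. The Rayleigh length is $z_R=2.14\,\mu$m. The harmonic approximation to a Gaussian beam gives radial and axial frequencies of $185\,$kHz and $45\,$kHz, and $\bar n\approx46$. The relative widths are $w_0\sqrt{k_BT/2V}=0.144\,\mu$m and $z_R\sqrt{k_BT/V}=0.60\,\mu$m. Adding $50\,$nm in quadrature and dividing by $R=1.93\,\mu$m gives $0.079$ and $0.312$, within Eq.~(\ref{eq:widths}).

The last row of Table~\ref{tab} follows from Eq.~(\ref{eq:f}). The other rows follow from
\[
j=\frac{1-3\cos^2\theta+\zeta^2}{(1+\zeta^2)^{5/2}},
\]
averaged over $\zeta=z_0\pm Z$, where $\theta$ is the angle between the lateral separation and the quantization axis. They use $(\theta,z_0)=(90^\circ,0)$, $(63.4^\circ,0)$, and $(70^\circ,0.75)$. The third is the geometry used for the Bell state in Ref.~\cite{Yu}.

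\end{document}
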